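# A short counting proof that the finite symplectic groups Sp(pʲ+1, q) are not FSZ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p\equiv1\pmod 4$ be prime and let $q$ be an odd power of $p$. Keilberg proved that $\mathrm{Sp}_{p^j+1}(q)$, $\mathrm{PSp}_{p^j+1}(q)$ and their Sylow $p$-subgroups are not $FSZ_{p^j}$. We prove this directly from the definition, using only linear algebra and the number of points on a hyperbola. One explicit pair of matrices works for all these groups, and for every subgroup between the Sylow subgroup and the whole group.

## 1. Introduction

For a finite group $K$, elements $u,g\in K$ and an integer $m\ge1$, put
$$K_m(u,g)=\{a\in K : a^m=(au)^m=g\}.$$
The group $K$ is $FSZ_m$ if $|K_m(u,g)|=|K_m(u,g^d)|$ for all $u,g\in K$ and all $d$ coprime to $|K|$. Iovanov, Mason and Montgomery [1] showed that this condition expresses the integrality of the $m$-th Frobenius–Schur indicators of the Drinfeld double of $K$.

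### Previous results

The first non-$FSZ$ groups were found by computer. They include certain groups of order $5^6$ [1], the simple groups $G_2(5)$ and $HN$ [4], and $\mathrm{PSp}_6(5)$, $Ly$, $B$ and $M$ [2]. The theorem quoted in the abstract, due to Keilberg [3, Theorems 5.1 and 7.4], gave the first infinite family of simple examples.

His is the only previous proof that I know. It computes $p^j$-th powers in a Sylow subgroup through block matrices and congruences for sums of binomial coefficients. It then treats the Sylow subgroup in two ways, by Gauss sums and by counting. For $\mathrm{Sp}$ and $\mathrm{PSp}$ it uses the structure of a centralizer, Schauenburg's character criterion [4], and Shinoda's values of Weil characters [5]. Keilberg remarks that he could not find a combinatorial proof for these two groups.

### The result

Throughout, $p\equiv 1\pmod4$ is prime, $q$ is an odd power of $p$, $j\ge1$, and
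$$F=\mathbb F_q,\qquad m=p^j=2n-1.$$
Thus $n$ is odd, $n\ge3$, and $-1$ is a square in $F$.

Let $V$ be a symplectic space of dimension $2n$ over $F$, and let $G=\mathrm{Sp}(V)$. Call a basis $f_1,\dots,f_{2n}$ *standard* if
$$\langle f_i,f_k\rangle=\begin{cases}(-1)^{i+1}&\text{if } i+k=2n+1,\\ 0&\text{otherwise.}\end{cases}$$
Fix a standard basis $e_1,\dots,e_{2n}$. The upper unitriangular elements of $G$ form a Sylow $p$-subgroup $P$ [7, §3.5]. Writing $E_{i,k}$ for the matrix units, put
$$g=1+E_{1,2n},\qquad u=1+E_{1,2}+E_{n,n+1}+E_{2n-1,2n}.$$
We check in Section 2 that both lie in $P$.

By the Chinese remainder theorem, choose a positive integer $d$ that is coprime to $|G|$ and is a nonsquare modulo $p$. Since $[F:\mathbb F_p]$ is odd, $d$ is also a nonsquare in $F$.

> **Theorem.** For every subgroup $K$ with $P\le K\le G$,
> $$|K_m(u,g^d)|>|K_m(u,g)|.$$
> The same inequality holds for the images of $K$, $u$ and $g$ in $\mathrm{PSp}(V)$. In particular, $\mathrm{Sp}_{p^j+1}(q)$, $\mathrm{PSp}_{p^j+1}(q)$ and their Sylow $p$-subgroups are not $FSZ_{p^j}$.

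As in [3], the failure occurs at the transvection $g$.

### What is new

The proof uses no characters and treats all the groups together. The explicit witness $u$ for $\mathrm{Sp}$ and $\mathrm{PSp}$ and the statement for arbitrary intermediate subgroups also go beyond [3]. Section 5 adds a corollary for all larger dimensions.

The new step is Lemma 2: a Sylow subgroup that contains a solution $a$ must also contain $u$. The count therefore splits into counts inside Sylow subgroups, and their discrepancies turn out to be all nonnegative.

The equations in Lemma 3 are essentially those of Keilberg's count for $P$ [3, §6]. Splitting the solutions among Sylow subgroups, and the general obstacles to doing so, are discussed in [2, §2]. No result of either paper is used. Our only group-theoretic inputs are Sylow's theorems and the description of $P$ above.

## 2. Powers of unitriangular matrices

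Let $S$ be any Sylow $p$-subgroup of $G$. Since $S$ is conjugate to $P$, it consists of the elements of $G$ that are upper unitriangular in some standard basis $f_1,\dots,f_{2n}$. We call this a *basis for $S$*.

Let $V_i$ be the span of $f_1,\dots,f_i$, so that $V_i^\perp=V_{2n-i}$. For $a\in S$ write $a_i=a_{i,i+1}$ for $1\le i\le m$, and put
$$\sigma(a)=(a_1,\dots,a_n).$$

**Lemma 1.**

(a) *The map $\sigma:S\to(F^n,+)$ is a surjective homomorphism.*

(b) *Every $a\in S$ satisfies $a^m=1+(a_1\cdots a_{n-1})^2a_n\,E_{1,2n}$.*

(c) *If $a\in S$ and $a^m\ne1$, then $V_i=\ker(a-1)^i$ for all $i$, and $S$ is the only Sylow $p$-subgroup of $G$ containing $a$.*

*Proof.* (a) Superdiagonal entries add when unitriangular matrices are multiplied, so $\sigma$ is a homomorphism. For $1\le i\le n$ let $D_i=E_{i,i+1}+E_{2n-i,\,2n+1-i}$, that is,
$$D_ix=(-1)^{i+1}\bigl(\langle f_{2n-i},x\rangle f_i+\langle f_i,x\rangle f_{2n-i}\bigr).$$
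This formula gives $\langle D_ix,y\rangle+\langle x,D_iy\rangle=0$ and $\langle D_ix,D_iy\rangle=0$. Hence $1+tD_i\in S$ for all $t\in F$. Since $p$ is odd, the images of these elements fill the $i$-th coordinate axis of $F^n$.

(b) For $1\le i\le m$ we have
$$0=\langle f_{i+1},f_{2n+1-i}\rangle=\langle af_{i+1},af_{2n+1-i}\rangle=(-1)^{i+1}(a_i-a_{2n-i}),$$
so $a_i=a_{2n-i}$. Now $m$ is a power of $p$, and $a-1$ is strictly upper triangular of size $m+1$. Therefore
$$a^m-1=(a-1)^m=a_1a_2\cdots a_m\,E_{1,2n}=(a_1\cdots a_{n-1})^2a_n\,E_{1,2n}.$$

(c) If $a^m\neq1$, then all of $a_1,\dots,a_m$ are nonzero, so $\ker(a-1)^i=V_i$. Thus $a$ determines the flag $(V_i)$, and the flag determines $S$. ∎

Part (c) is the familiar uniqueness property of regular unipotent elements [6].

In the basis $(e_i)$ we have $u=(1+D_1)(1+\tfrac12D_n)\in P$. Also $g\in P$, since by (a) and (b) it is an $m$-th power in $P$. Put $e=e_1$, $v=e_{2n-1}$ and $w=e_n$. Then $v,w\in e^\perp$, and since $n$ is odd,
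$$gx=x+\langle e,x\rangle e,\qquad ux=x+\langle v,x\rangle e+\langle e,x\rangle v+\langle w,x\rangle w. \tag{1}$$
The point of this choice is that $u$ acts on $e^\perp/Fe$ as a transvection.

## 3. Two lemmas

**Lemma 2.** *Let $c\in\{1,d\}$, and let $S$ be a Sylow $p$-subgroup of $G$ containing an element $a$ of $G_m(u,g^c)$. Then $u\in S$. Moreover, there is a basis for $S$ in which*
$$g=1+E_{1,2n}\quad\text{and}\quad\sigma(u)=(s,0,\dots,0,r^2)\quad\text{for some } r,s\in F. \tag{2}$$

*Proof.* Take a basis $(f_i)$ for $S$. The image of $a^m-1=g^c-1$ is $Fe$, and by Lemma 1(b) it is also $Ff_1$. After rescaling $f_1$ and $f_{2n}$ by inverse factors, we may assume $f_1=e$. Then $g=1+E_{1,2n}$ by (1), and $v,w\in e^\perp=V_{2n-1}$.

We claim that $w\in V_n$. Otherwise $w\in V_k\setminus V_{k-1}$ for some $k$ with $n<k<2n$. Put $l=2n-k$, so that
$$e\in V_l=V_k^\perp\subseteq V_{k-1}.$$
By (1), every $x\in V_k$ satisfies $ux\equiv x+\langle w,x\rangle w \pmod{V_l}$. In particular $u$, like $a$, preserves $V_k$ and $V_l$.

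Since $(au)^m=g^c$, the element $au$ is unipotent, so it fixes a nonzero vector of $V_k/V_l$. A representative $x\in V_k\setminus V_l$ of this vector satisfies
$$a^{-1}x-x\equiv\langle w,x\rangle w\pmod{V_l}.$$
The left side lies in $V_{k-1}$ and $w$ does not. Hence $\langle w,x\rangle=0$ and $(a-1)x\in V_l$. By Lemma 1(c), $x\in V_{l+1}=V_{k-1}^\perp$. So $x$ is orthogonal to $V_{k-1}+Fw=V_k$, which means $x\in V_l$. This contradiction proves the claim.

Now consider the matrices of the three summands of $u-1$ in (1).

- The map $x\mapsto\langle v,x\rangle e$ is supported in the first row and kills $f_1$.
- The map $x\mapsto\langle e,x\rangle v$ is supported in the last column and has image in $V_{2n-1}$.
- By the claim, $x\mapsto\langle w,x\rangle w$ is supported in the upper right $n\times n$ block. Its $(n,n+1)$ entry is $r^2$, where $r$ is the $f_n$-coordinate of $w$, because $\langle f_n,f_{n+1}\rangle=1$.

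All three are strictly upper triangular. Hence $u\in S$, and $\sigma(u)$ has the form (2). ∎

**Lemma 3.** *For $r,s\in F$ and $c\in\{1,d\}$, let $N_c(r,s)$ be the number of $(x,y,z)\in F^3$ satisfying*
$$x^2z^2\,y=(x+s)^2z^2\,(y+r^2)=c. \tag{3}$$
*Then $N_d(r,s)-N_1(r,s)$ equals $0$ if $rs=0$, and equals $4$ if $rs\ne0$.*

*Proof.* If $r=0$, then $y\mapsto dy$ gives a bijection between the two solution sets. If $r\ne0$ and $s=0$, both sets are empty.

Suppose $rs\neq0$. The substitution $X=1/(xz)$, $Y=1/((x+s)z)$ is a bijection from the solutions of (3) to the solutions of
$$Y^2-X^2=r^2/c,\qquad XY\ne0.$$
Its inverse is given by $z=(Y^{-1}-X^{-1})/s$, $x=1/(Xz)$ and $y=cX^2$. Here $z\ne0$, because $r\neq 0$ forces $X\ne Y$.

The hyperbola $(Y-X)(Y+X)=r^2/c$ has $q-1$ points. Since $-1$ is a square and $d$ is not, four of them lie on the coordinate axes when $c=1$, and none do when $c=d$. Hence $N_1(r,s)=q-5$ and $N_d(r,s)=q-1$. ∎

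## 4. Proof of the theorem

Let $P\le K\le G$ and $c\in\{1,d\}$. The Sylow $p$-subgroups of $K$ are Sylow $p$-subgroups of $G$. Each element of $K_m(u,g^c)$ is a $p$-element with nontrivial $m$-th power, so by Lemma 1(c) it lies in exactly one of them. Thus
$$|K_m(u,g^d)|-|K_m(u,g)|=\sum_{S\in \mathrm{Syl}_p(K)}\Bigl(|S\cap G_m(u,g^d)|-|S\cap G_m(u,g)|\Bigr). \tag{4}$$

A subgroup $S$ that meets neither set contributes $0$. By Lemma 2, every other $S$ contains $u$ and has a basis satisfying (2). The subgroup $P$ satisfies (2) with $r=s=1$, by the definition of $u$.

Let $S$ satisfy (2). For $a\in S$ put
$$x=a_1,\qquad y=a_n,\qquad z=a_2\cdots a_{n-1}.$$
By Lemma 1(a) and (b), the condition $a^m=(au)^m=g^c$ is exactly (3). By Lemma 1(a), and since $n\ge3$, each triple $(x,y,z)$ with $z\ne0$ comes from exactly
$$M=|P|\,q^{-n}(q-1)^{n-3}$$
elements of $S$. So $S$ contributes $M\bigl(N_d(r,s)-N_1(r,s)\bigr)$ to (4).

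By Lemma 3, every term of (4) is therefore $0$ or $4M$, and the term for $P$ is $4M$. This proves the inequality for $K$.

For the projective statement, let bars denote images in $G/\{\pm1\}$. Replacing $K$ by $\pm K$ does not change $\bar K$, so assume $-1\in K$. It suffices to show that the natural map
$$K_m(u,g^c)\to\bar K_m(\bar u,\bar g^{\,c})$$
is bijective.

Since $m$ is odd, an element of the target has exactly one lift $a\in K$ with $a^m=g^c$. This lift satisfies $(au)^m=\pm g^c$. Now $a$ is unipotent and preserves the line $Fe=\operatorname{im}(a^m-1)$, so it fixes $e$. Both $u$ and $g$ also fix $e$. Hence the sign is $+$, and the map is bijective.

Taking $K=G$ and $K=P$ gives the last assertion of the theorem. ∎

## 5. Larger dimensions

For the full groups, the restriction on the dimension is easily removed. This proves the implication (4)⇒(2) in the closing question of [3].

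**Corollary.** *With $p$, $q$ and $j$ as above, $\mathrm{Sp}_{2N}(q)$ and $\mathrm{PSp}_{2N}(q)$ are not $FSZ_{p^j}$ whenever $2N>p^j$.*

*Proof.* Write the symplectic space as an orthogonal sum $V\oplus W$. Put $H=\mathrm{Sp}(V\oplus W)$, $\tilde g=g\oplus(-1)$ and $\tilde u=u\oplus1$. Choose $d$ as before, but coprime to $|H|$. In particular $d$ is odd.

For $c\in\{1,d\}$, an $m$-th root of $\tilde g^{\,c}=g^c\oplus(-1)$ commutes with this element. It therefore preserves the generalized eigenspaces $V$ and $W$. Hence
$$H_m(\tilde u,\tilde g^{\,c})=G_m(u,g^c)\times\{b\in\mathrm{Sp}(W):b^m=-1\}.$$
The second factor contains $-1$ and does not depend on $c$. The theorem now gives $|H_m(\tilde u,\tilde g^{\,d})|>|H_m(\tilde u,\tilde g)|$.

Every $m$-th root of $\tilde g^{\,c}$ restricts on $V$ to an $m$-th root of $g^c$, so it fixes $e$. So do $\tilde u$ and $\tilde g$. The lifting argument of Section 4 therefore shows that both counts are unchanged in $H/\{\pm1\}$. ∎
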